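\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Qcoh}{\mathrm{Qcoh}}
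\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Discontinuous tensor functors and Tannaka duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every field $k$ we construct a commutative $k$-algebra $R$ and an exact symmetric monoidal functor from $k$-vector spaces to flat $R$-modules which does not preserve countable direct sums. Hence Tannaka duality for schemes is false for right exact tensor functors, provably in ZFC. The example is as small as possible: if a ring is noetherian or has fewer than $2^{\aleph_0}$ elements, then additive monoidal functors to its modules preserve all direct sums of non-measurable size. Both results have stable analogues. In particular there is an even periodic $\mathbb{E}_\infty$-ring whose modules receive a discontinuous exact symmetric monoidal functor from spectra.
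\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be schemes, with $X$ quasi-compact and quasi-separated. A morphism $f\colon Y \to X$ induces a symmetric monoidal functor $f^*$ between the abelian categories of quasi-coherent sheaves. The main theorem of Brandenburg and Chirvasitu \cite{BC} says that this gives an equivalence
$$
\Hom(Y,X) \to \Fun^{\otimes}_{\mathrm{colim}}\big(\Qcoh(X),\Qcoh(Y)\big),
$$
where the target consists of the symmetric monoidal functors which preserve all colimits. The same continuity hypothesis occurs in other forms of Tannaka duality \cite{Lur,Bha} and in the universal property of the $\infty$-category $\Sp$ of spectra \cite[Corollary 4.8.2.19]{HA}.

This paper is about whether one has to assume that infinite colimits are preserved, or whether the monoidal structure forces it. Writing $\Fun^\otimes_{\mathrm{rex}}$ for the right exact symmetric monoidal functors, we ask whether the inclusion
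\begin{equation}\label{incl}
\Fun^{\otimes}_{\mathrm{colim}}\big(\Qcoh(X),\Qcoh(Y)\big) \subseteq \Fun^{\otimes}_{\mathrm{rex}}\big(\Qcoh(X),\Qcoh(Y)\big)
\end{equation}
is an equality. The obvious discontinuous functors, such as $V \mapsto V^{\bN}$, are only lax monoidal: a sequence of tensors of unbounded rank is not a finite sum of products of sequences. An ultrapower along a countably complete ultrafilter avoids this problem, but it requires a measurable cardinal. For exact endofunctors of the category of sets, measurable cardinals are the only source of discontinuity \cite{Bla}. So one might expect \eqref{incl} to be an equality if there are no measurable cardinals. We show that this is false, and we determine how large $Y$ has to be.

\begin{itemize}
\item For every field $k$ there are a commutative $k$-algebra $R$ and an exact symmetric monoidal functor $\Vect_k \to \Mod_R$ with flat values which does not preserve countable direct sums (Theorem \ref{main}). Thus for \emph{every} non-empty scheme $X$ there is an affine scheme $Y$ for which \eqref{incl} is strict (Corollary \ref{tannaka}). No set-theoretic hypothesis is used.
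\item If $R$ is noetherian or has fewer than $2^{\aleph_0}$ elements, then every additive monoidal functor to $\Mod_R$ preserves all direct sums of non-measurable size (Theorem \ref{automatic}). For countable $k$ our ring has exactly $2^{\aleph_0}$ elements, so the bound is sharp (Corollary \ref{sharp}).
\item The positive result needs neither symmetry nor exactness, and it applies to many stable targets, for example to $\mathrm{KU}$-modules and to $K(n)$-local or $T(n)$-local spectra. On the other hand there is an even periodic $\mathbb{E}_\infty$-ring whose modules receive a discontinuous exact symmetric monoidal functor from $\Sp$ (Theorem \ref{periodic}).
\end{itemize}

The counterexample comes from a ring $A$ with a non-zero idempotent ideal $\mm A$ with the following property: for each of its generators $z$, the scalar matrices $z \cdot \id_{A^d}$ have rank bounded independently of $d$. Over such a ring the lax monoidal functor $V \mapsto (V \otimes A)^{\bN}$ is monoidal up to errors that are killed by $\mm$. We remove these errors by gluing it to the standard functor, inside the $\infty$-category of lax symmetric monoidal functors.

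\subsection*{Relation to other work}
The closest result known to us is the theorem of Blass \cite{Bla}, which has antecedents in work of Trnkov\'a and Reiterman. It says that the category of sets has a non-trivial endofunctor preserving finite limits and finite colimits if and only if there is a measurable cardinal. Example \ref{ultra} is the linear form of his ultrapower functor. The argument of Section \ref{secauto} is modelled on the theory of slender groups of Specker and \L o\'s \cite[Chapter III]{EM} and on Chase's lemma \cite{Cha}. We claim no novelty for the appearance of measurable cardinals as such, and for vector spaces Theorem \ref{automatic} may well be known.

Our main contribution is the counterexample. We know of no earlier discontinuous tensor functor between module categories that exists in ZFC, nor of a place where the question is recorded as a conjecture. The construction borrows three ideas: products and ultraproducts of monoidal categories as in \cite{BSS}, Deligne's method of adjoining universal solutions in order to make objects free \cite{Del}, and the almost modules of Faltings \cite{GR}. Proposition \ref{nonzero} is a relative of Razborov's degree bound for the pigeonhole principle \cite{Raz}. We prove it directly.

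\section{Tensor functors and assembly maps}\label{secassembly}

All rings are commutative, and $\bN = \{0,1,2,\ldots\}$. For a ring $R$ we write $\Mod_R$ for the abelian category of modules. For a ring or an $\mathbb{E}_\infty$-ring $R$ we write $D(R)$ for the stable $\infty$-category of module spectra. Our reference for $\infty$-categories is \cite{HA}.

\begin{definition}
A \emph{monoidal category with sums} is an additive category with all small direct sums, together with a monoidal structure that preserves direct sums in each variable. A \emph{tensor functor} between two such categories is an additive, strong monoidal functor. We do not require it to preserve infinite direct sums.
\end{definition}

The examples to keep in mind are $\Qcoh(X)$ and the homotopy category of a stable, presentably symmetric monoidal $\infty$-category. For an object $M$ and a set $I$ we abbreviate $M[I] = \bigoplus_{I} M$. We denote the projections by $p_i \colon M[I] \to M$. For a tensor functor $F$ we suppress the isomorphisms $F(\one) \cong \one$ and $F(M \otimes N) \cong F(M) \otimes F(N)$ from the notation.

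Every family $(M_i)_{i \in I}$ has an assembly map $\bigoplus_i F(M_i) \to F(\bigoplus_i M_i)$. We say that $F$ \emph{preserves $I$-indexed sums} if all these maps are isomorphisms.

\begin{lemma}\label{unit}
A tensor functor $F$ preserves $I$-indexed sums if and only if the assembly map $\alpha\colon \one[I] \to F(\one[I])$ is an isomorphism.
\end{lemma}
\begin{proof}
Assume that $\alpha$ is an isomorphism. Since $M[I] \cong M \otimes \one[I]$, the assembly map of the constant family with value $M$ is $F(M) \otimes \alpha$, which is an isomorphism. An arbitrary family $(M_i)$ is a retract of the constant family with value $\bigoplus_i M_i$. Its assembly map is therefore a retract of an isomorphism. The converse is clear.
\end{proof}

We call a set \emph{non-measurable} if every countably complete ultrafilter on it is principal. Countable sets are non-measurable. All sets are non-measurable if and only if there is no measurable cardinal \cite[Chapter 10]{Jec}.

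\begin{example}\label{ultra}
Let $\calU$ be a countably complete, non-principal ultrafilter on $I$. The ultrapower $M \mapsto M^\calU = \colim_{B \in \calU} \prod_B M$ is an exact, lax symmetric monoidal endofunctor of $\Mod_\bZ$. We claim that it is strong monoidal.

For a set $J$ consider the map $\bZ[J^\calU] \to \bZ[J]^\calU$. It is injective because finitely many distinct elements of $J^\calU$ are pointwise distinct on a set in $\calU$. An element of $\bZ[J]$ has the form $\lambda_1 j_1 + \ldots + \lambda_r j_r$, and there are only countably many possibilities for $(r,\lambda_1,\ldots,\lambda_r)$. In an $I$-indexed family of elements these data are therefore constant on a set in $\calU$. So the map is also surjective. Since $(J \times J')^\calU = J^\calU \times J'^\calU$, the functor is strong monoidal on free groups, and by right exactness on all groups.

It does not preserve $I$-indexed sums, since the class of the identity in $I^\calU$ is not the class of a constant function.
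\end{example}

\section{Slim categories and automatic continuity}\label{secauto}

We now show that, under a finiteness condition on the target, there are no discontinuous tensor functors without measurable cardinals. The construction of the counterexample in Sections \ref{secrank} and \ref{secglue} does not depend on this section.

\begin{definition}\label{slim}
A monoidal category with sums $\calD$ is \emph{slim} if it has a class of objects $\calK$ with the following properties.
\begin{enumerate}
\item The functors $\Hom(x,-)$ for $x \in \calK$ preserve direct sums and jointly detect isomorphisms.
\item Every morphism $x \to M \otimes N$ with $x \in \calK$ factors through $u \otimes N$ for some $u\colon c \to M$ with $c \in \calK$.
\item For $x,c \in \calK$ the right $\End(x)$-module $\Hom(x,c)$ is noetherian or has fewer than $2^{\aleph_0}$ elements.
\end{enumerate}
\end{definition}

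\begin{example}\label{exslim}
\begin{enumerate}
\item If a ring $R$ is noetherian or has fewer than $2^{\aleph_0}$ elements, then $\Mod_R$ is slim. We take for $\calK$ the finitely generated free modules.
\item Consider a compactly generated stable $\infty$-category with a tensor product that preserves colimits in each variable. Every object is a filtered colimit of compact objects. So the compact objects satisfy conditions (1) and (2) in the homotopy category, and only (3) has to be checked.

It holds for $D(R)$ if $\pi_*R$ is countable, or if $\pi_0R$ is noetherian and each $\pi_nR$ is finitely generated over it. It also holds for the stable module category of a finite group over a field, where the groups $\Hom(x,c)$ are finite dimensional. Finally it holds for $T(n)$-local and $K(n)$-local spectra with $n \geq 1$, where these groups are countable and finite, respectively (see \cite[Section 8]{HS} for the latter).
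\end{enumerate}
\end{example}

\begin{lemma}\label{support}
Let $F\colon \calC \to \calD$ be a tensor functor with $\calD$ slim. Let $M \in \calC$, $x \in \calK$ and $a\colon x \to F(M[\bN])$. Then the components $a_m = F(p_m) \circ a$ vanish for all but finitely many $m$.
\end{lemma}
\begin{proof}
Let $\delta\colon M[\bN] \to M[\bN] \otimes \one[\bN]$ map the summand with index $n$ identically to the summand with index $(n,n)$. For $T \subseteq \bN$ let $\varepsilon_T\colon \one[\bN] \to \one$ be the identity on the summands with index in $T$ and zero on the others. Then $(p_m \otimes \varepsilon_T) \circ \delta$ equals $p_m$ if $m \in T$, and it is zero otherwise.

By condition (2) we can factor $F(\delta) \circ a$ as
$$
x \xrightarrow{\;w\;} c \otimes F(\one[\bN]) \xrightarrow{u \otimes \id} F(M[\bN]) \otimes F(\one[\bN])
$$
with $c \in \calK$. Put
$$
w_T = (\id \otimes F(\varepsilon_T)) \circ w\colon x \to c \qquad\text{and}\qquad u_m = F(p_m) \circ u \colon c \to F(M).
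$$
Then $u_m w_T = F\big((p_m \otimes \varepsilon_T)\delta\big) \circ a$, so that
\begin{equation}\label{orth}
u_m w_T = a_m \text{ for } m \in T, \qquad u_m w_T = 0 \text{ for } m \notin T.
\end{equation}
Suppose that $S = \{m : a_m \neq 0\}$ is infinite. By \eqref{orth} the morphisms $w_T$ for $T \subseteq S$ are pairwise distinct. Hence $\Hom(x,c)$ has at least $2^{\aleph_0}$ elements. Moreover the submodules
$$
H_n = \{ v \in \Hom(x,c) : u_m v = 0 \text{ for all } m \geq n\}
$$
form an ascending chain, and $w_{\{n\}} \in H_{n+1} \setminus H_n$ for every $n \in S$. So $\Hom(x,c)$ is not noetherian either. This contradicts condition (3).
\end{proof}

\begin{thm}\label{automatic}
Let $F\colon \calC \to \calD$ be a tensor functor with $\calD$ slim. Then $F$ preserves $I$-indexed sums for every non-measurable set $I$. In particular $F$ preserves countable direct sums.
\end{thm}
\begin{proof}
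By Lemma \ref{unit} and condition (1) it suffices to show that
$$
\alpha_*\colon \bigoplus_I \Hom(x,\one) \to \Hom\big(x, F(\one[I])\big)
$$
is bijective for $x \in \calK$. It is injective, since composition with $F(p_i)$ recovers the $i$-th component.

For surjectivity fix $a\colon x \to F(\one[I])$. For $B \subseteq I$ let $e_B$ be the idempotent of $\one[I]$ which projects onto $\one[B]$. Call $B$ \emph{null} if $F(e_B) \circ a = 0$. Since $F$ is additive, subsets and finite unions of null sets are null. It is enough to find a finite set $B$ with null complement, because then $a = F(e_B) \circ a$ lies in the image of $\alpha_*$.

We first claim the following: if $B_0, B_1, \ldots$ are subsets of $I$ and each $i \in I$ lies in only finitely many of them, then all but finitely many $B_n$ are null. Indeed there is a morphism $\sigma\colon \one[I] \to (\one[I])[\bN]$ with $p_n \sigma = e_{B_n}$, given on each summand by a finite sum of inclusions. The claim is Lemma \ref{support} applied to $F(\sigma) \circ a$.

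The claim has two consequences. First, a countable union $B$ of null sets $N_n$ is null. To see this, apply the claim to $B_n = B \setminus (N_0 \cup \ldots \cup N_n)$. Second, there is no infinite family of pairwise disjoint sets which are not null. An infinite Boolean algebra contains an infinite sequence of disjoint non-zero elements, and such a sequence in the power set of $I$ modulo null sets can be represented by disjoint sets. This Boolean algebra is therefore finite.

Let $C_1, \ldots, C_r$ represent its atoms. For each $j$ the sets $B$ for which $C_j \setminus B$ is null form an ultrafilter on $I$. It is countably complete by the first consequence, so it is principal, say at $i_j$. Then the complement of $\{i_1, \ldots, i_r\}$ is null.
\end{proof}

\section{Elements of finite rank}\label{secrank}

Equation \eqref{orth} indicates what a counterexample requires: an infinite diagonal matrix which factors through a finitely generated free module. In this section we construct a ring with a large supply of such matrices. We fix a field $k$.

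\begin{definition}
An element $z$ of a ring $A$ has \emph{rank at most $n$} if there are vectors $u_a, v_b \in A^n$, for $a,b \in \bN$, whose scalar products are
$$
u_a \cdot v_b = \delta_{ab}\, z .
$$
It has \emph{finite rank} if this holds for some $n$.
\end{definition}

\begin{remark}\label{factor}
If $z$ has rank at most $n$, then multiplication by $z$ on $A^d$ factors through $A^n$ for every $d$. The first map sends the $b$-th basis vector to $v_b$, and the second sends $w$ to $(u_a \cdot w)_{a<d}$. Taking determinants for $d = n+1$ shows that $z^{n+1} = 0$. The next result says that a large rank does not force a small order of nilpotence.
\end{remark}

\begin{proposition}\label{nonzero}
For every $m \geq 1$ there is a $k[z]/(z^{m+1})$-algebra $C$ of countable dimension over $k$ such that $z$ has rank at most $m^2$ in $C$ and the unit map $k[z]/(z^{m+1}) \to C$ is a split monomorphism of $k[z]/(z^{m+1})$-modules.
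\end{proposition}
\begin{proof}
Put $n = m^2$ and consider the polynomial rings
$$
P = k[x_{ab}] \qquad\text{and}\qquad Q = k[u_{ai}, v_{bi}],
$$
where $a,b \in \bN$ and $1 \leq i \leq n$. We make $Q$ a $P$-algebra by $x_{ab} \mapsto \sum_i u_{ai}v_{bi}$, and $k[z]$ a $P$-algebra by $x_{ab} \mapsto \delta_{ab} z$. Then $z$ has rank at most $n$ in $B = k[z] \otimes_P Q$. We will show that $z^m \neq 0$ in $B$, by showing that $Q$ is free over $P$ in low degrees.

We grade $P$ and $Q$ by pairs $(\alpha,\beta)$ of finitely supported functions $\bN \to \bN$. The variables $u_{ai}$, $v_{bi}$ and $x_{ab}$ have degrees $(\epsilon_a,0)$, $(0,\epsilon_b)$ and $(\epsilon_a,\epsilon_b)$, where $\epsilon_a$ is the indicator function of $a$. Let $P_+$ be the ideal generated by the $x_{ab}$, and choose a graded vector space complement $H$ of $P_+Q$ in $Q$. Then $1 \in H$. By induction on the degree, the multiplication map
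$$
\mu\colon P \otimes_k H \to Q
$$
is surjective. Write $|\alpha| = \sum_a \alpha(a)$. We claim that $\mu$ is bijective in every degree $(\alpha,\beta)$ with $|\alpha| \leq m$ and $|\beta| \leq m$.

Given such a degree, choose $m$-element sets $S, T \subseteq \bN$ which contain the supports of $\alpha$ and $\beta$, respectively. Let $P'$, $Q'$ and $H'$ be the parts of $P$, $Q$ and $H$ in the degrees supported in $(S,T)$. Then $P'$ and $Q'$ are the polynomial rings on the variables with $a \in S$ and $b \in T$, and $H'$ is a complement of $P'_+Q'$ in $Q'$. In degree $(\alpha,\beta)$ the map $\mu$ agrees with $P' \otimes_k H' \to Q'$. It suffices to show that $Q'$ is a free $P'$-module on homogeneous generators. For then $P' \otimes_k H'$ and $Q'$ have the same finite dimension in each degree, and the surjection between them is bijective.

Choose a bijection $\iota\colon S \times T \to \{1,\ldots,n\}$. Give the variables $u_{a,\iota(a,b)}$ and $v_{b,\iota(a,b)}$ weight one, and all other variables of $Q'$ weight zero. In $\sum_i u_{ai}v_{bi}$ the term
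$$
l_{ab} = u_{a,\iota(a,b)}\, v_{b,\iota(a,b)}
$$
has weight two, and all other terms have smaller weight. The monomials $l_{ab}$ involve pairwise disjoint sets of variables. Call a monomial reduced if no $l_{ab}$ divides it. Every monomial of $Q'$ is uniquely of the form $w \cdot \prod l_{ab}^{r_{ab}}$ with $w$ reduced, and this is the part of highest weight of $w \cdot \prod x_{ab}^{r_{ab}}$. By triangularity the latter products form a $k$-basis of $Q'$. So the reduced monomials form a $P'$-basis, which proves the claim.

Now pass to the coarser bigrading by $(|\alpha|,|\beta|)$ and give $z$ bidegree $(1,1)$. Then $B$ is bigraded, and we have an exact sequence
$$
k[z] \otimes_P \ker(\mu) \to k[z] \otimes_k H \to B \to 0 .
$$
By the claim the left hand term is concentrated in bidegrees with at least one entry larger than $m$. Hence $z^m \otimes 1$, which has bidegree $(m,m)$, is non-zero in $B$.

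Put $C = B/(z^{m+1})$. For degree reasons $1, z, \ldots, z^m$ are linearly independent in $C$, so the unit map is injective. It splits because $k[z]/(z^{m+1})$ is self-injective.
\end{proof}

Let $\Lambda = \bigcup_j k[t^{1/2^j}]$ and write $t_j = t^{1/2^j}$, so that $t_{j+1}^2 = t_j$.

\begin{corollary}\label{ringA}
There is a $\Lambda$-algebra $A$ of countable dimension over $k$ in which $t_1 \neq 0$ and every $t_j$ has finite rank.
\end{corollary}
\begin{proof}
Let $\bar\Lambda = \Lambda/(t_0)$. For $j \geq 1$ take the algebra $C$ of Proposition \ref{nonzero} with $m = 2^j - 1$. Let $A_j$ be its base change along the map $k[z]/(z^{2^j}) \to \bar\Lambda$ with $z \mapsto t_j$. Then $t_j$ has finite rank in $A_j$, and $\bar\Lambda \to A_j$ is a split monomorphism of $\bar\Lambda$-modules.

Let $A$ be the tensor product of all $A_j$ over $\bar\Lambda$, that is, the colimit of the finite tensor products. The unit map of each finite tensor product is a split monomorphism, so $\bar\Lambda \to A$ is injective. In particular $t_1 \neq 0$ in $A$. Ring maps preserve the property of having finite rank, and $t_0 = 0$ has rank zero.
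\end{proof}

\section{Gluing lax monoidal functors}\label{secglue}

We first explain how to correct a lax symmetric monoidal functor which is only partially monoidal. Let $\calD$ be a stable, presentably symmetric monoidal $\infty$-category. Let $L$ be an idempotent commutative algebra in $\calD$, and let $e$ be the fibre of the unit $\one \to L$. Then $e \otimes L \simeq 0$.

We call a morphism an \emph{$e$-equivalence} if it becomes an equivalence after tensoring with $e$, and we define $L$-equivalences in the same way. Both classes are closed under tensor products and satisfy 2-out-of-3. A morphism which lies in both classes is an equivalence. By the \emph{structure maps} of a lax symmetric monoidal functor $G$ we mean the maps $\one \to G(\one)$ and $G(M) \otimes G(N) \to G(M \otimes N)$.

\begin{proposition}\label{glue}
Let $\calC$ be a symmetric monoidal $\infty$-category and let $E \to G$ be a morphism of lax symmetric monoidal functors $\calC \to \calD$. Assume that $E$ is symmetric monoidal and that the structure maps of $G$ are $e$-equivalences. Then
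$$
F = G \times_{L \otimes G} (L \otimes E)
$$
is a symmetric monoidal functor. It receives a monoidal transformation $E \to F$ with
$$
\cofib(E \to F) \simeq e \otimes \cofib(E \to G).
$$
\end{proposition}
\begin{proof}
The functor $L \otimes -$ is the composite of the symmetric monoidal base change to $L$-modules with its right adjoint. So it is lax symmetric monoidal, and $\id \to L \otimes -$ is a monoidal transformation \cite[Corollary 7.3.2.7]{HA}. We can therefore form the pullback $F$ in the $\infty$-category of lax symmetric monoidal functors, where limits are computed pointwise \cite[Section 3.2.2]{HA}. We obtain monoidal transformations $E \to F \to G$.

The map $F \to G$ is a pullback of $L \otimes E \to L \otimes G$. It is a pointwise $e$-equivalence, because $e \otimes L \simeq 0$. The map $F \to L \otimes E$ is a pullback of $G \to L \otimes G$, so it is a pointwise $L$-equivalence. By 2-out-of-3 the same holds for $E \to F$.

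Comparing with $G$, we see that the structure maps of $F$ are $e$-equivalences. Comparing with $E$, we see that they are $L$-equivalences. Thus they are equivalences. Finally $L \otimes \cofib(E \to F) \simeq 0$, and hence
\[
\cofib(E \to F) \simeq e \otimes \cofib(E \to F) \simeq e \otimes \cofib(E \to G). \qedhere
\]
\end{proof}

The formula for $F$ shows that it is additive, or exact, whenever $E$ and $G$ are.

We will apply this to the following idempotent algebra. Let $\mm = \bigcup_j t_j\Lambda$, so that $\Lambda/\mm = k$. As a $\Lambda$-module $\mm$ is the colimit of the sequence
\begin{equation}\label{seq}
\Lambda \xrightarrow{t_1} \Lambda \xrightarrow{t_2} \Lambda \xrightarrow{t_3} \cdots .
\end{equation}
In particular it is flat. We write $M_! = \mm \otimes_\Lambda M$. Since $\mm^2 = \mm$, we have $M_! = 0$ if and only if $\mm M = 0$. It follows that $k$ is an idempotent algebra in $D(\Lambda)$. For a $\Lambda$-algebra $R$ we get the idempotent algebra $L = R \otimes^{\mathbb{L}}_\Lambda k$ in $D(R)$, and
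$$
\pi_*(e \otimes M) \cong (\pi_*M)_! \qquad \text{for } M \in D(R).
$$
So a map is an $e$-equivalence precisely if its kernel and cokernel on homotopy groups are killed by $\mm$.

\begin{construction}\label{constr}
Let $A$ be the ring of Corollary \ref{ringA} and put $R = A^{\bN}$, with the diagonal $\Lambda$-algebra structure. Base change along the projections is a symmetric monoidal functor $b^*\colon D(R) \to \prod_\bN D(A)$. Its right adjoint $b_*$ sends a sequence of modules to their product. We define functors $\Vect_k \to D(R)$ by
$$
E(V) = V \otimes_k R \qquad\text{and}\qquad G(V) = b_*b^*E(V) = (V \otimes_k A)^{\bN}.
$$
Then $E$ is symmetric monoidal, $G$ is lax symmetric monoidal, and the unit of the adjunction is a monoidal transformation $E \to G$.
\end{construction}

Both functors take values in ordinary modules and preserve short exact sequences. The map $E(V) \to G(V)$ is bijective if $V$ is finite dimensional, and hence injective for all $V$. We denote its cokernel by $\bar G(V)$.

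\begin{lemma}\label{almost}
The $R$-modules $G(V)_!$ and $\bar G(V)_!$ are flat, and the structure maps of $G$ are $e$-equivalences.
\end{lemma}
\begin{proof}
The module $G(V)$ is the filtered union of the submodules
$$
N = \prod_{i \in \bN} (V_i \otimes_k A),
$$
where $(V_i)$ runs through all sequences of finite dimensional subspaces of $V$. Suppose that $t_j$ has rank at most $n$. By Remark \ref{factor}, multiplication by $t_j$ on each $V_i \otimes_k A$ factors through $A^n$, with $n$ independent of $i$. Taking the product over $i$, we see that multiplication by $t_j$ on $N$ factors through $R^n$.

By \eqref{seq} the module $N_!$ is the colimit of a sequence in which every map factors through a free $R$-module. It is thus a sequential colimit of free modules, and so it is flat. Hence $G(V)_!$ is flat. Moreover $\bar G(V)$ is the filtered colimit of the modules $G(V/V')$, where $V'$ runs through the finite dimensional subspaces of $V$. So $\bar G(V)_!$ is flat as well.

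The unit map $R \to G(k)$ is an isomorphism. For the other structure maps note that
$$
e \otimes G(V) \otimes^{\mathbb{L}}_R G(W) \simeq G(V)_! \otimes^{\mathbb{L}}_R G(W)
$$
is concentrated in degree zero, by flatness. It remains to show that $\mm$ kills the kernel and the cokernel of the componentwise product
\begin{equation}\label{prod}
G(V) \otimes_R G(W) \to G(V \otimes_k W),
\end{equation}
where now the tensor product is underived.

For every sequence $M = (M_i)$ of $A$-modules the componentwise product is a map
$$
\theta_M\colon \Big(\prod_i M_i\Big) \otimes_R G(W) \to \prod_i (M_i \otimes_k W).
$$
It is natural in $M$, and it is bijective for the constant sequence $A^n$. For $M = (V_i \otimes_k A)$, multiplication by $t_j$ factors through such a constant sequence. By naturality $t_j$ acts as zero on the kernel and the cokernel of $\theta_M$. This holds for every $j$. Each element of $G(V \otimes_k W)$ lies in $\prod_i (V_i \otimes_k W \otimes_k A)$ for some sequence $(V_i)$. So \eqref{prod} is the filtered colimit of these maps $\theta_M$, and we are done.
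\end{proof}

\begin{thm}\label{main}
For every field $k$ there are a commutative $k$-algebra $R$ and an exact, $k$-linear, symmetric monoidal functor
$$
F\colon \Vect_k \to \Mod_R
$$
which takes values in flat modules and does not preserve countable direct sums. If $k$ is countable, then $R$ can be chosen of cardinality $2^{\aleph_0}$.
\end{thm}
\begin{proof}
By Lemma \ref{almost} we can apply Proposition \ref{glue} to Construction \ref{constr}. We obtain an additive symmetric monoidal functor $F\colon \Vect_k \to D(R)$ and natural cofibre sequences
$$
V \otimes_k R \to F(V) \to \bar G(V)_! .
$$
The outer terms are flat modules concentrated in degree zero, and so the same is true of $F(V)$. These objects span a full symmetric monoidal subcategory of $D(R)$, which is the ordinary category of flat modules with the ordinary tensor product. Thus $F$ is a symmetric monoidal functor to $\Mod_R$.

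It is exact because short exact sequences of vector spaces split. It agrees with $E$ on finite dimensional spaces. Since $\lambda \cdot \id_V = (\lambda \cdot \id_k) \otimes \id_V$ for $\lambda \in k$, it follows that $F$ is $k$-linear.

Let $V = \bigoplus_\bN k$, with basis $f_0, f_1, \ldots$. The assembly map of this direct sum is $E(V) \to F(V)$, which has cokernel $\bar G(V)_!$. Consider $g = (f_i \otimes 1)_{i} \in G(V)$. As $t_1 \neq 0$ in $A$, the element $t_1 g = (f_i \otimes t_1)_i$ does not lie in $G(V')$ for any finite dimensional $V' \subseteq V$. In other words it does not lie in $E(V)$. Therefore $\mm \bar G(V) \neq 0$, and so $\bar G(V)_! \neq 0$.

If $k$ is countable then $A$ is countable and non-zero, so $R = A^\bN$ has $2^{\aleph_0}$ elements.
\end{proof}

\section{Tannaka duality and functors out of spectra}\label{secappl}

We now combine the two theorems, first for abelian and then for stable categories.

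\begin{corollary}\label{sharp}
The least cardinality of a ring $R$ which admits a tensor functor $\Mod_\bZ \to \Mod_R$ that does not preserve countable direct sums is $2^{\aleph_0}$.
\end{corollary}
\begin{proof}
Smaller rings are excluded by Theorem \ref{automatic}. For an example, compose $- \otimes \bQ$ with the functor of Theorem \ref{main} for $k = \bQ$.
\end{proof}

\begin{corollary}\label{tannaka}
\begin{enumerate}
\item For every non-empty scheme $X$ there are an affine scheme $Y$ and a right exact symmetric monoidal functor $\Qcoh(X) \to \Qcoh(Y)$ which does not preserve countable direct sums. In particular it is not a pullback.
\item Assume that there is no measurable cardinal. Let $X$ be quasi-compact and quasi-separated. Let $Y$ have an affine open cover whose rings are noetherian or have fewer than $2^{\aleph_0}$ elements. Then every right exact symmetric monoidal functor $\Qcoh(X) \to \Qcoh(Y)$ is the pullback along a unique morphism $Y \to X$.
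\item If there is a measurable cardinal, then the conclusion of (2) fails for $X = \Spec \bZ$ and every non-empty $Y$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) choose a point of $X$, with residue field $k$. Compose the pullback to $\Vect_k$ with the functor of Theorem \ref{main}. The composite does not preserve the direct sum $\calO_X[\bN]$.

For (2) note that restriction to an open subscheme is monoidal and preserves direct sums. By Theorem \ref{automatic} all assembly maps are therefore isomorphisms on each member of the cover. So the functor preserves all colimits, and the theorem of \cite{BC} stated in the introduction applies.

For (3) take $M \mapsto M^\calU \otimes_\bZ \calO_Y$, with $\calU$ as in Example \ref{ultra}.
\end{proof}

For every stable, presentably symmetric monoidal $\infty$-category $\calD$ the space of colimit preserving symmetric monoidal functors $\Sp \to \calD$ is contractible \cite[Corollary 4.8.2.19]{HA}. We ask again whether exactness would suffice.

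\begin{corollary}\label{stable}
Assume that there is no measurable cardinal. Let $\calC$ and $\calD$ be stable, presentably symmetric monoidal $\infty$-categories, and suppose that the homotopy category of $\calD$ is slim. Then every exact monoidal functor $\calC \to \calD$ preserves colimits. In particular the space of exact symmetric monoidal functors $\Sp \to \calD$ is contractible.
\end{corollary}
\begin{proof}
An exact functor preserves colimits if it preserves direct sums. This can be checked on homotopy categories, where Theorem \ref{automatic} applies.
\end{proof}

The next theorem shows that slimness cannot be dropped, even for module categories.

\begin{thm}\label{periodic}
There are an even periodic $\mathbb{E}_\infty$-ring $R'$ and an exact symmetric monoidal functor $\Sp \to D(R')$ which does not preserve countable direct sums.
\end{thm}
\begin{proof}
Take $k = \bQ$, and let $A$, $R$ and $G$ be as in Construction \ref{constr}. Let $K = \bQ[\beta^{\pm 1}]$ with $|\beta| = 2$, considered as an $\mathbb{E}_\infty$-ring. Put $A' = A \otimes_\bQ K$ and $R' = R \otimes_\bQ K$. As in Construction \ref{constr} we have a morphism $E' \to G'$ of exact, lax symmetric monoidal functors $D(K) \to D(R')$, where
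$$
E'(M) = M \otimes_K R' \qquad\text{and}\qquad G'(M) = (M \otimes_K A')^{\bN}.
$$
For a rational vector space $V$ the canonical map $G(V) \otimes_\bQ K \to G'(V \otimes_\bQ K)$ is compatible with the structure maps. It is an equivalence, as one sees on homotopy groups.

Every $K$-module is of the form $(V_0 \otimes K) \oplus \Sigma (V_1 \otimes K)$. Since this is a finite sum, Lemma \ref{almost} shows that the structure maps of $G'$ are $e$-equivalences for the idempotent algebra $R' \otimes_\Lambda \bQ$. Proposition \ref{glue} now gives an exact symmetric monoidal functor $D(K) \to D(R')$. We precompose it with $- \otimes K\colon \Sp \to D(K)$. The cofibre of the assembly map for $\bS[\bN]$ is then $\bar G(V)_! \otimes K$ with $V = \bigoplus_\bN \bQ$. We saw in the proof of Theorem \ref{main} that this is non-zero.
\end{proof}

\begin{remark}
One cannot take $R'$ to be connective. In particular the functor of Theorem \ref{main} does not extend to an exact monoidal functor of unbounded derived categories.

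To see this, let $F\colon \calC \to D(R')$ be exact and monoidal with $R'$ connective. In the proof of Lemma \ref{support} replace $\delta$ by the diagonal map
$$
M[\bN] \to \Big(\bigoplus_n \Sigma^n \one\Big) \otimes \Big(\bigoplus_n \Sigma^{-n} M\Big).
$$
The same factorization shows that $a_m$ factors through $u_m \otimes \id$ for a map $u_m\colon c \to \Sigma^m \one$, where $c$ is a fixed compact object. These maps vanish for large $m$. So the conclusion of Lemma \ref{support} holds, and this is the only place where the proof of Theorem \ref{automatic} uses condition (3).
\end{remark}

\begin{example}
If there is a measurable cardinal, then Proposition \ref{glue} also yields exact symmetric monoidal endofunctors of $\Sp$ which are not ultrapowers. Let $\calU$ and $I$ be as in Example \ref{ultra}, and put $G(M) = \colim_{B \in \calU} \prod_B M$. This functor is exact and lax symmetric monoidal, and $\pi_n G(M) = (\pi_n M)^\calU$. By countable completeness it preserves countable sums, and hence countable colimits. The homotopy groups of $\bS$ are countable, so the argument of Example \ref{ultra} gives $G(\bS[J]) \simeq \bS[J^\calU]$. Every spectrum is built from the $\bS[J]$ by shifts and countable colimits. Therefore $G$ is symmetric monoidal.

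The identity is initial among exact, lax symmetric monoidal endofunctors of $\Sp$, by a result of Nikolaus \cite[Corollary 6.9]{Nik}. So there is a monoidal transformation $\id \to G$, and we can apply Proposition \ref{glue} with $L = \bS[1/p]$. For the resulting functor $F$, the cofibre of $\bS[I] \to F(\bS[I])$ is a non-empty sum of copies of $\Sigma^{-1}\bS/p^\infty$. Thus $F$ is exact and symmetric monoidal, but does not preserve connective spectra.
\end{example}

\begin{remark}
Elements of finite rank are nilpotent, so the ring of Theorem \ref{main} is not reduced. We do not know whether a tensor functor $\Mod_\bZ \to \Mod_R$ must preserve countable direct sums when $R$ is an arbitrary reduced ring.
\end{remark}

\end{document}
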